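# The Gelfand–Shilov nontriviality problem for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which families of positive numbers $m_{k,q}$ there is a nonzero function on $\mathbb R^d$ with $|x^k\partial^qf(x)|\le Ch^{|k|+|q|}m_{k,q}$. No regularity, convexity or product structure is assumed. The answer follows from a description, up to a factor $C^{|k|+|q|}$, of the slowest possible growth of the Schwartz seminorms of a nonzero function. For the classical spaces defined by two sequences, it reduces to a symmetric pair of Carleman-type inequalities. We also solve the corresponding localization problem for noncommuting coordinates.

## 1. Introduction

### The problem

For $\gamma=(k,q)\in\mathbb N^d\times\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$, put
$$N_\gamma(f)=\sup_{x\in\mathbb R^d}|x^k\partial^qf(x)|.$$
Let $m=(m_\gamma)$ be any family of positive numbers. The space $S_m$ consists of the smooth $f$ with $\sup_\gamma N_\gamma(f)/(h^{|\gamma|}m_\gamma)<\infty$ for some $h>0$. The space $\Sigma_m$ is defined in the same way with "for every $h>0$". These are the spaces of type $S$ of Gelfand and Shilov [GS] and their projective counterparts.

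Such spaces are the main examples in Soloviev's extension of twisted convolution and the Moyal product beyond tempered distributions [S1]. That theory has content only when the space contains a nonzero function, and for general weights this has to be assumed [S2]. The problem of deciding when it holds goes back to Gelfand and Shilov. Already for two sequences,
$$m_{k,q}=a_{|k|}b_{|q|},\tag{1.1}$$
it is described as a long-standing open question in [DV] and [N].

### Previous results

- For $a_k=k!^{\,r}$ and $b_k=k!^{\,s}$ with $r,s\ge0$, the space $S_m$ is nontrivial exactly when $r+s\ge1$ and $(r,s)\ne(0,1),(1,0)$ [GS].
- The case $a\equiv1$ is the Denjoy–Carleman theorem, which Lelong extended to multi-indexed sequences [L].
- Hirschman [Hi], Babenko [B], and Katznelson and Mandelbrojt [KM] obtained partial results for (1.1). Debrouwere and Vindas settled the case $b_k=k!$ [DV].
- The strongest result I know is due to Neyt [N]. He characterizes nontriviality for log-convex weights (1.1) under regularity assumptions. In his main statement, one sequence $M$ is such that $k!/M_k$ is again a weight sequence, and the other satisfies the conditions $(M.2)$ and $(M.2)^*$. He also gives a version with relaxed regularity assumptions.

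I know of no previous criterion for two arbitrary sequences, or for general weights coupling $k$ and $q$.

### New results

A **chain** is a sequence $z_j=(u_j,v_j)\in\mathbb R^2$, $j\ge0$, with $z_0=(0,0)$, both coordinates increasing, and
$$(u_j-u_{j-1})(v_j-v_{j-1})\ge\frac1j\qquad(j\ge1).$$
A **$d$-chain** is a sequence $z_j=(u_j,v_j)\in\mathbb R^d\times\mathbb R^d$ such that $(u_{j,i},v_{j,i})_{j\ge0}$ is a chain for each $i$. For $\gamma=(k,q)\neq0$ we write
$$z[\gamma]=u_{|\gamma|}^{\,k}\,v_{|\gamma|}^{\,q}.$$

**Theorem 1.** *There is a constant $C$, depending only on $d$, with the following properties.*

*(a) For every nonzero $f\in\mathcal S(\mathbb R^d)$ there are a $d$-chain $z$ and $c>0$ such that*
$$N_\gamma(f)\ge c\,C^{-|\gamma|}z[\gamma]\qquad(\gamma\ne0).$$
*The same holds with $\|x^k\partial^qf\|_2$ in place of $N_\gamma(f)$.*

*(b) For every $d$-chain $z$ there is a nonzero $f=f_1\otimes\dots\otimes f_d\in\mathcal S(\mathbb R^d)$ such that*
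$$N_\gamma(f)\le C^{|\gamma|}z[\gamma]\qquad(\gamma\ne0).$$

The solution of the nontriviality problem is an immediate consequence.

**Theorem 2.** *Let $m$ be arbitrary. Then $S_m\ne\{0\}$ if and only if $(z[\gamma]/m_\gamma)^{1/|\gamma|}$ is bounded for some $d$-chain $z$. Likewise, $\Sigma_m\neq\{0\}$ if and only if this quantity tends to $0$ as $|\gamma|\to\infty$ for some $d$-chain. Every nontrivial space $S_m$ or $\Sigma_m$ contains a nonzero tensor product of functions of one variable.*

For two sequences the chain can be eliminated.

**Theorem 3.** *Let $m$ be given by (1.1) with $a,b$ log-convex, and put $\lambda_k=a_k/a_{k-1}$ and $\nu_k=b_k/b_{k-1}$. Then $S_m\neq\{0\}$ if and only if*
$$\sum_{j=1}^k\frac1{\nu_j}=O(\lambda_k)\qquad\text{and}\qquad\sum_{j=1}^k\frac1{\lambda_j}=O(\nu_k).\tag{1.2}$$
*Also, $\Sigma_m\ne\{0\}$ if and only if (1.2) holds with $o$ in place of $O$.*

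*For arbitrary positive sequences, the same test applies to their greatest log-convex minorants. If one of them has no positive log-convex minorant, both spaces are trivial.*

The chain can also be eliminated for an arbitrary double sequence in one variable. For $h>0$ and $n\ge0$ let
$$\Omega_n=\{(u,v)\in(0,\infty)^2:\ u^kv^q\le h^{k+q}m_{k,q}\ \text{ whenever }2^n\le k+q<2^{n+1}\}.$$
Starting from $\sigma_{-1}=\tau_{-1}=0$, define
$$\sigma_n=\min\Big\{u>\sigma_{n-1}:\Big(u,\frac{2^n}{u-\sigma_{n-1}}\Big)\in\Omega_n\Big\},\qquad
\tau_n=\min\Big\{v>\tau_{n-1}:\Big(\frac{2^n}{v-\tau_{n-1}},v\Big)\in\Omega_n\Big\}.$$
If one of these sets is empty, that term and all later ones are $+\infty$.

**Theorem 4.** *Let $d=1$ and let $m$ be arbitrary. Then $S_m\ne\{0\}$ if and only if $\sup_n2^{-n}\sigma_n\tau_n<\infty$ for some $h>0$.*

Finally, consider the noncommuting coordinates that underlie the Moyal product. Let $\theta$ be a real antisymmetric $r\times r$ matrix, possibly degenerate. A **Weyl system** is a family of self-adjoint operators $Z_1,\dots,Z_r$ on a nonzero Hilbert space such that
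$$e^{\mathrm isZ_i}e^{\mathrm itZ_j}=e^{-\mathrm ist\theta_{ij}}e^{\mathrm itZ_j}e^{\mathrm isZ_i}.$$
The only obstructions to simultaneous localization come from pairs of coordinates.

**Theorem 5.** *Let $Z_1,\dots,Z_r$ be a Weyl system. Let $a^{(1)},\dots,a^{(r)}$ be positive log-convex sequences with quotients $\lambda^{(i)}_k=a^{(i)}_k/a^{(i)}_{k-1}$. There is a nonzero vector $f$ with $\|Z_i^kf\|\le C^{k+1}a^{(i)}_k$ for some $C$ and all $i,k$ if and only if*
$$\sum_{l=1}^k\frac1{\lambda^{(j)}_l}=O(\lambda^{(i)}_k)\qquad\text{whenever }\theta_{ij}\ne0.$$

Section 2 treats numerical sequences. Sections 3 and 4 prove Theorem 1(b) and 1(a), respectively. Section 5 proves Theorems 3–5, and Section 6 gives two applications. The letter $C$ denotes constants that may change from line to line; we do not try to optimize them. Inequalities between vectors are coordinatewise.

## 2. Chains

Call a sequence $(\alpha_n,\beta_n)_{n\ge0}$ of positive pairs **balanced** if, for all $n$,
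$$\sum_{l=0}^n\frac{2^l}{\beta_l}\le\alpha_n,\qquad\sum_{l=0}^n\frac{2^l}{\alpha_l}\le\beta_n.$$
No monotonicity is required. If these inequalities hold with an extra factor $K$ on the right, then $\sqrt K(\alpha_n,\beta_n)$ is balanced.

**Lemma 6.** *If $z$ is a chain, then $(2z_{2^n})_{n\ge0}$ is balanced, and*
$$\sum_{j=1}^k\frac1{v_j}\le4u_k,\qquad\sum_{j=1}^k\frac1{u_j}\le4v_k.\tag{2.1}$$
*In particular, $u_kv_k\ge k/4$.*

*Proof.* We have $u_1v_1\ge1$. For $l\ge1$, the Cauchy–Schwarz inequality gives
$$(u_{2^l}-u_{2^{l-1}})\,v_{2^l}\ge\Big(\sum_{2^{l-1}<j\le2^l}j^{-1/2}\Big)^2\ge\frac{2^l}4.$$
Hence $\sum_{l\le n}2^l/v_{2^l}\le4u_{2^n}$. For $2^n\le k<2^{n+1}$, the left side is at least $\sum_{j\le k}1/v_j$. The same holds with $u$ and $v$ exchanged. ∎

For a positive sequence $t=(t_n)_{n\ge0}$ put
$$A_n(t)=\sum_{l=0}^n2^{l/2}t_l,\qquad B_n(t)=\sum_{l=0}^n2^{l/2}/t_l.$$
Set $z_0=0$ and $z_{2^n}=(A_n(t),B_n(t))$, and interpolate linearly. This is a chain: the product of the increments is $1$ for $j=1$, and is $4/2^n\ge1/j$ for $2^{n-1}<j\le2^n$, $n\ge1$. We call this chain **tame** if $1/2\le t_{n+1}/t_n\le2$ for all $n$.

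A tame chain satisfies
$$z_{2^{n+1}}\le4z_{2^n}.\tag{2.2}$$
Consequently $u_j\le(4j/l)^2u_l$ for $1\le l\le j$. Multiplying over $l\le k$ and using $j^k/k!\le e^j$, we get
$$u_1\cdots u_k\le u_j^k\le(4e)^{2j}u_1\cdots u_k\qquad(k\le j),\tag{2.3}$$
and likewise for $v$.

We will use the following device twice. Given nonempty compact intervals $I_n\subset(0,\infty)$, a **backward sequence** is a sequence $s_n\in I_n$ such that, for every $n$, $s_n$ is the point of $I_n$ nearest to $s_{n+1}$. One always exists. Indeed, the sequences obeying this rule for $n<N$ form a nonempty compact subset of $\prod I_n$, and these subsets decrease with $N$.

**Lemma 7.** *For every balanced sequence there is a tame chain with $z_j\le96(\alpha_n,\beta_n)$ whenever $j\le2^{n+1}$. In particular, for every chain $z$ there is a tame chain $\tilde z\le192z$.*

*Proof.* The intervals $I_n=[2^{n/2}/\beta_n,\ 2^{-n/2}\alpha_n]$ are nonempty. Let $s$ be a backward sequence for them. Then $s_l\le s_{l+1}+2^{l/2}/\beta_l$, so
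$$s_l\le s_n+\sum_{l\le i<n}2^{i/2}/\beta_i\qquad(l\le n).$$
With $\kappa=(1-2^{-1/2})^{-1}$, summation gives
$$A_n(s)\le\kappa2^{n/2}s_n+\kappa\sum_{i<n}2^i/\beta_i\le2\kappa\alpha_n.$$

Put $t_0=s_0$, and let $t_{n+1}$ be the point of $[t_n/2,2t_n]$ nearest to $s_{n+1}$. Then $t_{n+1}\le s_{n+1}+t_n/2$, so $A_n(t)\le A_n(s)+2^{-1/2}A_n(t)$. Thus $A_n(t)\le2\kappa^2\alpha_n\le24\alpha_n$. The same argument applied to reciprocals gives $B_n(t)\le24\beta_n$. Now use (2.2).

The last assertion follows by applying this to the balanced sequence of Lemma 6. ∎

**Lemma 8.** *Let $\lambda,\nu$ be positive nondecreasing sequences. There is a chain with $u_k=O(\lambda_k)$ and $v_k=O(\nu_k)$ if and only if (1.2) holds. The chain can be taken tame. The same statements hold with $o$ in place of $O$ throughout.*

*Proof.* Necessity follows from (2.1).

Conversely, $\sum_{l\le n}2^l/\nu_{2^l}\le2\sum_{j\le2^n}1/\nu_j$, and similarly for $\lambda$. So there is a positive nonincreasing sequence $\epsilon_n$, tending to $0$ in the $o$ case, such that
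$$\sum_{l\le n}2^l/\nu_{2^l}\le\epsilon_n^2\lambda_{2^n},\qquad\sum_{l\le n}2^l/\lambda_{2^l}\le\epsilon_n^2\nu_{2^n}.$$
Then $\epsilon_n(\lambda_{2^n},\nu_{2^n})$ is balanced. Lemma 7 gives a tame chain with $z_k\le96\epsilon_n(\lambda_k,\nu_k)$ for $2^n\le k<2^{n+1}$. ∎

## 3. Construction of functions

We improve the localization of a vector step by step. Each step roughly squares the error, at the cost of enlarging the region of localization.

**Proposition 9.** *Let $Z_1,\dots,Z_r$ be a Weyl system. Let $\delta_{i,n}>0$ and $A_{i,n}=\sum_{l=0}^n\delta_{i,l}$. Suppose that, for all $n\ge0$,*
$$A_{i,n+1}\le4A_{i,n},\qquad\text{and}\qquad\delta_{i,n}\delta_{j,n}\ge2^n\ \text{ whenever }\theta_{ij}\ne0.$$
*Then there is $f\ne0$ with*
$$\|Z_i^kf\|\le C^{2^n}A_{i,n}^k\qquad(n\ge0,\ 0\le k\le2^{n+2}).$$
*Here $C$ depends only on the Weyl system and the numbers $A_{i,0}$.*

*Proof.* Let $E_i(\rho)$ be the spectral projection of $Z_i$ for the set $\{|x|>\rho\}$.

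*Cutoffs.* We use the classical iterated convolutions (see [Hö, §1.3]). Given $\rho,\delta>0$ and an integer $D\ge1$, let $\chi$ be the indicator function of $[-\rho-\delta,\rho+\delta]$ convolved $D$ times with the uniform probability density on $[-\delta/D,\delta/D]$. Then $0\le\chi\le1$, $\chi=1$ on $[-\rho,\rho]$, and $\chi=0$ outside $[-\rho-2\delta,\rho+2\delta]$.

Moreover, $\chi(x)=\int e^{\mathrm isx}w(s)\,ds$ with $w\in L^1$ and
$$|w(s)|\le\frac1{\pi|s|}\Big(\frac D{\delta|s|}\Big)^D,\qquad\text{so}\qquad\int_{|s|>eD/\delta}|w(s)|\,ds\le e^{-D}.$$
Conjugation by $e^{\mathrm isZ_i}$ shifts $Z_j$ by $-s\theta_{ij}$. Split a vector $g$ as $E_j(\rho')g+(1-E_j(\rho'))g$. Use $\|\chi(Z_i)\|\le1$ on the first part and the integral representation on the second. This gives
$$\big\|E_j\big(\rho'+|\theta_{ij}|eD/\delta\big)\chi(Z_i)g\big\|\le\|E_j(\rho')g\|+e^{-D}\|g\|.\tag{3.1}$$

*Iteration.* Fix an integer $M$ with $3r^2e^{-M}\le e^{-1}$, and put
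$$\epsilon_n=re^{-M2^n},\qquad L=2+2eM\sum_{i,j}|\theta_{ij}|.$$
Choose a unit vector $f_0$, and then $R>0$ with $\|E_i(R)f_0\|\le\epsilon_0$ for all $i$. Put $\rho_{i,n}=R+L\sum_{l<n}\delta_{i,l}$. We construct vectors $f_n$ such that
$$\|f_n\|\le1,\qquad\|E_i(\rho_{i,n})f_n\|\le\epsilon_n\quad\text{for all }i.\tag{3.2}$$

Given $f_n$, let $\chi_i$ be the cutoff with parameters $\rho_{i,n}$, $\delta_{i,n}$ and $D=M2^{n+1}$. Set
$$f_{n+1}=\chi_r(Z_r)\cdots\chi_1(Z_1)f_n.$$
Just after $\chi_j(Z_j)$ has been applied, the vector is annihilated by $E_j(\rho_{j,n}+2\delta_{j,n})$. By (3.1), each later factor $\chi_i(Z_i)$ adds at most $e^{-D}$ to the error, provided the radius is increased by
$$|\theta_{ij}|eD/\delta_{i,n}\le2eM|\theta_{ij}|\delta_{j,n}.$$
This proves (3.2) for $n+1$.

All the factors are contractions, so
$$\|f_{n+1}-f_n\|\le\sum_i\|(1-\chi_i(Z_i))f_n\|\le r\epsilon_n.$$
Thus $f_n$ converges to a vector $f$ with $\|f\|\le1$ and $\|f-f_n\|\le2r\epsilon_n$. In particular $f\ne0$, and
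$$\|E_i(\rho_{i,n})f\|\le3r\epsilon_n\le e^{-2^n}.$$

*Moments.* Fix $i$ and write $\rho_l=R+LA_{i,l}$. Then $\rho_{l+1}\le4\rho_l$ and $\|E_i(\rho_l)f\|\le e^{-2^l}$. For $k\le4\cdot2^n$,
$$\|Z_i^kf\|\le\rho_n^k+\sum_{l\ge n}\rho_{l+1}^ke^{-2^l}\le\rho_n^k\Big(1+\sum_{p\ge0}\big(4^{4(p+1)}e^{-2^p}\big)^{2^n}\Big)\le C^{2^n}\rho_n^k.$$
Finally, $\rho_n\le(L+R/A_{i,0})A_{i,n}$. ∎

**Proof of Theorem 1(b).** By Lemma 7 we may assume that each coordinate chain is tame. Consider one of them, with parameter sequence $t$. The dilation $f\mapsto f(\lambda\,\cdot)$ multiplies $N_{k,q}$ by $\lambda^{q-k}$, so we may assume $t_0=1$.

Apply Proposition 9 to $Z_1=x$ and $Z_2=-\mathrm i\partial$ on $L^2(\mathbb R)$, with $\delta_{1,n}=2^{n/2}t_n$ and $\delta_{2,n}=2^{n/2}/t_n$. We obtain $f\neq0$ such that, for every $J=2^n$,
$$\|x^kf\|_2\le C^Ju_J^k,\qquad\|f^{(q)}\|_2\le C^Jv_J^q\qquad(k,q\le4J),$$
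with an absolute constant $C$. In particular $f\in\mathcal S(\mathbb R)$.

We pass to mixed moments by integration by parts, as in [CCK]. For $k,q\le2J$,
$$\|x^kf^{(q)}\|_2^2\le\sum_{l\le\min(q,2k)}\binom ql(2k)^l\|x^{2k-l}f\|_2\|f^{(2q-l)}\|_2\le C^{2J}u_J^{2k}v_J^{2q}\Big(1+\frac{2k}{u_Jv_J}\Big)^q.$$
Here $u_Jv_J\ge J$ and $1\le u_J,v_J\le J^2$. The inequality $\|g\|_\infty\le\|g\|_2+\|g'\|_2$ therefore yields
$$N_{k,q}(f)\le C^Ju_J^kv_J^q\qquad(k,q\le J).$$

Take the tensor product of these functions over the $d$ coordinates. Given $\gamma\ne0$, choose $J=2^n$ with $|\gamma|\le J<2|\gamma|$. Since $z_J\le4z_{|\gamma|}$, the required bound follows. ∎

## 4. The lower bound

The following picture motivates the argument, although the proof does not rely on it. Under the Laplace transform in the variable $x^2/2$, the Fourier transform becomes essentially $p\mapsto1/p$. Multiplication by $e^{-Xp}$ opens a gap of size about $\sqrt X$ in space. Multiplication by $e^{-Y/p}$ opens a gap of size about $\sqrt Y$ in frequency. These two operations commute. This structure is familiar from the theory of Sonine spaces [dB, Bu].

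We use it to build a tree of test functions, along every branch of which the relevant scales are balanced. The summation of small displacements is in the spirit of Bang's proof of the Denjoy–Carleman theorem [Ba]. Every nonzero $f$ must correlate with the test functions on some branch.

In this section $C$ depends at most on $d$.

### 4.1. Test functions

Fix a parity $\varepsilon\in\{0,1\}$; a function has parity $\varepsilon$ if $f(-x)=(-1)^\varepsilon f(x)$. On the half-plane $\operatorname{Re}p>0$ put $G(p)=\exp(-p^{1/2}-p^{-1/2})$. Then
$$|G(p)|\le\exp\big(-(|p|^{1/2}+|p|^{-1/2})/\sqrt2\big).$$
For $\Theta$ bounded and holomorphic on this half-plane, define the entire functions
$$F_\Theta(s)=\int_0^\infty\Theta(p)G(p)p^{s/2}\frac{dp}p,\qquad
\mu_\Theta(s)=\Big(\frac{\sinh s}s\Big)^3\frac{F_\Theta(s)}{\Gamma\big(\frac{s+\varepsilon}2\big)}.$$

Write $t=\operatorname{Im}s$. The ray of integration can be rotated to any $\arg p\in(-\pi/2,\pi/2)$. Letting the angle tend to $\pm\pi/2$ shows that $F_\Theta(s)=O(\|\Theta\|_\infty e^{-\pi|t|/4})$ in every vertical strip. By Stirling's formula, $\mu_\Theta$ grows at most polynomially in vertical strips, and
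$$|\mu_\Theta(1+\mathrm it)|\le C\|\Theta\|_\infty(1+|t|)^{-3}.$$
Hence
$$g_\Theta(x)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1}\mu_\Theta(s)x^{s-1}\,ds\qquad(x>0)$$
is well defined. It depends linearly on $\Theta$, and
$$\|g_\Theta\|_\infty\le C\|\Theta\|_\infty.\tag{4.1}$$

**Lemma 10.** *Let $J\ge1$ be an integer, $X,Y>0$ and $P,Q\ge0$. Suppose that*
$$|\Theta(p)|\le Ke^{-X\operatorname{Re}p-Y\operatorname{Re}(1/p)}\min\Big(1,\frac{|p|}P\Big)^J\min\Big(1,\frac1{Q|p|}\Big)^J,\tag{4.2}$$
*where a minimum with zero denominator equals $1$. Put*
$$\alpha=\max(\sqrt X,\,Q\sqrt Y),\qquad\beta=\max(\sqrt Y,\,P\sqrt X).\tag{4.3}$$
*Let $0\le k,q\le J$ and $R\ge e$. There are functions $\varphi,\varphi_R,e_R$ on $(0,\infty)$ such that, for all $f\in\mathcal S(\mathbb R)$ of parity $\varepsilon$,*
$$\int_0^\infty fg_\Theta\,dx=\int_0^\infty x^kf^{(q)}\varphi\,dx,\qquad
\int_0^\infty f\,(g_\Theta-e_R)\,dx=\int_0^\infty x^kf^{(q)}\varphi_R\,dx,$$
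*and*
$$\|\varphi\|_2\le\frac{KC^J}{\alpha^k\beta^q},\qquad\|\varphi_R\|_1\le\frac{KC^J\log R}{\alpha^k\beta^q},\qquad\|e_R\|_\infty\le\frac{\|g_\Theta\|_\infty}R.$$

*Proof.* Write $s=w+k-q$, $T=J+|t|$, and $(s)_q=s(s+1)\cdots(s+q-1)$.

*Step 1: an upper bound for $F_\Theta$.* Let $|\operatorname{Re}w|\le3/4$ and $\eta=J/T\in(0,1]$. Integrate along the ray $\arg p=\pm(\pi/2-\eta)$, with the sign of $t$. On this ray, with $\rho=|p|$,
$$|p^{s/2}|\le\rho^{\operatorname{Re}s/2}e^{-\pi|t|/4+J/2},\qquad\operatorname{Re}p\ge\frac{\eta\rho}2,\qquad\operatorname{Re}\frac1p\ge\frac\eta{2\rho}.$$
So the exponential in (4.2) is at most $E^2$, where $E=\exp(-\eta(X\rho+Y/\rho)/4)$.

For $y>0$ and $0\le l\le J$ we have $e^{-\eta y/4}\le(2T/y)^{l/2}$. Taking $l=q$, and $y=Y/\rho$ or $y=X\rho$, gives
$$\rho^{-q/2}E\le\Big(\frac{2T}Y\Big)^{q/2},\qquad\rho^{-q/2}E\,\Big(\frac\rho P\Big)^q\le\Big(\frac{2T}{XP^2}\Big)^{q/2}\quad(\text{if }P>0).$$
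These inequalities and their symmetric counterparts show that
$$\rho^{-q/2}E\min\Big(1,\frac\rho P\Big)^J\le\frac{(2T)^{q/2}}{\beta^q},\qquad
\rho^{k/2}E\min\Big(1,\frac1{Q\rho}\Big)^J\le\frac{(2T)^{k/2}}{\alpha^k}.$$
Multiply them and integrate against $|G(p)|\rho^{\operatorname{Re}w/2}\,d\rho/\rho$. We obtain
$$|F_\Theta(s)|\le KC^J\alpha^{-k}\beta^{-q}\,T^{(k+q)/2}e^{-\pi|t|/4}.\tag{4.4}$$

*Step 2: the Gamma factors.* Suppose that $|\operatorname{Re}\zeta|\le2J$, $\operatorname{dist}(\operatorname{Re}\zeta,\mathbb Z)\ge1/8$, and $\operatorname{Im}\zeta\in\{t,t/2\}$. Then
$$C^{-J}T^l\le|(\zeta)_l|\le C^JT^l\qquad(0\le l\le2J).\tag{4.5}$$
The upper bound is clear, and so is the lower bound when $|t|\ge J$. When $|t|<J$, observe that the $j$-th smallest of the numbers $|\operatorname{Re}\zeta+n|$, $n\in\mathbb Z$, is at least $j/8$. Hence $|(\zeta)_l|\ge8^{-l}l!\ge8^{-l}e^{-J}J^l$, which suffices since $T\le2J$.

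Now let $\operatorname{Re}w=\pm3/4$. Both $s$ and $\zeta=(s+\varepsilon)/2$ satisfy the hypotheses of (4.5). Shift $\zeta$ by an integer into the strip $1/8\le\operatorname{Re}\zeta\le7/8$ and apply Stirling's formula there. Using (4.5) and $1+|t|\le T\le J(1+|t|)$, we get
$$|\Gamma(\zeta)|\ge C^{-J}T^{\operatorname{Re}\zeta-1/2}e^{-\pi|t|/4}\ge C^{-J}T^{(k-q)/2-1}e^{-\pi|t|/4}.$$
Also $|(s)_q|\ge C^{-J}T^q$ and $|\sinh s/s|^3\le C^J(1+|t|)^{-3}$. By (4.4), the function
$$H(w)=(-1)^q\mu_\Theta(s)/(s)_q$$
therefore satisfies
$$|H(w)|\le K'(1+|t|)^{-2}\quad\text{on }\operatorname{Re}w=\pm\tfrac34,\qquad K'=KC^J\alpha^{-k}\beta^{-q}.\tag{4.6}$$

Between these two lines, (4.4) and Stirling's formula show that $H\to0$ uniformly as $|t|\to\infty$. The only possible singularity of $H$ there is a simple pole at $w=0$. Let $c_0$ be its residue. Note that $c_0=0$ if $k>q$.

*Step 3: moving the contour.* Let $\mathcal Mf(s)=\int_0^\infty f(x)x^{s-1}dx$. The identities
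$$\mathcal Mf(s)=(-1)^l\,\mathcal M[f^{(l)}](s+l)/(s)_l$$
continue $\mathcal Mf$ meromorphically to $\mathbb C$ and show that it decays rapidly in vertical strips. Its poles are simple and lie at points $s=-l$, $l\in\mathbb N$, with residues $f^{(l)}(0)/l!$. By parity, they occur only for $l\equiv\varepsilon\pmod2$. At these points $\mu_\Theta$ vanishes. Thus $\mu_\Theta\mathcal Mf$ is entire, and
$$\int_0^\infty fg_\Theta\,dx=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1}\mu_\Theta(s)\mathcal Mf(s)\,ds
=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}w=3/4}H(w)\,\mathcal M[x^kf^{(q)}](w)\,dw.$$
By Fubini's theorem,
$$\int_0^\infty fg_\Theta\,dx=\int_0^\infty x^kf^{(q)}(x)\psi(x)\frac{dx}x,\qquad\psi(x)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}w=3/4}H(w)x^w\,dw.\tag{4.7}$$

From (4.6) we get $|\psi(x)|\le K'x^{3/4}$. Moving the line to $\operatorname{Re}w=-3/4$ gives $|\psi(x)-c_0|\le K'x^{-3/4}$. Taking $x=1$ shows that $|c_0|\le2K'$. Hence
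$$\psi=c_0\mathbf 1_{(1,\infty)}+\psi_0,\qquad|\psi_0(x)|\le K'\min(x,1/x)^{3/4}.$$
So $\varphi=\psi/x$ satisfies $\|\varphi\|_2\le CK'$.

If $k>q$, then $c_0=0$, and we take $\varphi_R=\varphi$ and $e_R=0$. If $k\le q$, put
$$\varphi_R(x)=\frac{\psi(x)-\psi(x/R)}x,\qquad e_R(x)=R^{k-q-1}g_\Theta(x/R).$$
The second identity of the lemma is (4.7) applied to $f-R^{k-q}f(R\,\cdot)$. Finally, $\|\varphi_R\|_1\le|c_0|\log R+2\|\psi_0/x\|_1\le CK'\log R$, and the bound for $e_R$ is clear. ∎

### 4.2. A partition of unity

**Lemma 11.** *Let $J=2^n$, $n\ge0$. On $\operatorname{Re}p>0$, the constant $1$ is a sum of $3n+2$ holomorphic functions $\Phi$, each satisfying*
$$|\Phi(p)|\le C^Je^{-\delta\operatorname{Re}p}\min(1,|p|/P)^J,$$
*where the label $(\delta,P)$ of $\Phi$ has one of the forms*
$$\text{(i) }(J^2,0),\qquad\text{(ii) }(J/P,P)\text{ with }P\ge1/J,\qquad\text{(iii) }(0,J^2).$$

*Proof.* Let
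$$L(\zeta)=\sum_{l=2J}^{4J}\binom{4J}l\zeta^l(1-\zeta)^{4J-l}.$$
By the binomial theorem, $|L(\zeta)|\le C^J|\zeta|^{2J}$ and $|1-L(\zeta)|\le C^J|1-\zeta|^{2J}$ for $|\zeta|\le1$. So $L_P(p)=L(e^{-p/P})$ satisfies
$$|L_P(p)|\le C^Je^{-2J\operatorname{Re}p/P},\qquad|1-L_P(p)|\le C^J\min(1,|p|/P)^{2J}.$$
Write
$$1=L_{1/J}+\sum_{P=2^{1-n},\,2^{2-n},\,\dots,\,2^{2n}}(L_P-L_{P/2})+(1-L_{J^2}),$$
where the sum is empty if $n=0$. The first term has type (i) and the last has type (iii). After increasing $C$, each difference $L_P-L_{P/2}$ obeys both of the displayed bounds. Their geometric mean is the bound of type (ii). ∎

A **branch** is a sequence of functions
$$\Theta_{-1}(p)=e^{-p-1/p},\qquad\Theta_n(p)=\Theta_{n-1}(p)\,\Phi_n(p)\,\Psi_n(1/p),$$
where $\Phi_n$ and $\Psi_n$ are any two terms of the $n$-th partition. Let their labels be $(\delta_n,P_n)$ and $(\delta_n',Q_n)$. Put
$$X_n=1+\sum_{l=0}^n\delta_l,\qquad Y_n=1+\sum_{l=0}^n\delta'_l.$$
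Since $\sum_{l\le n}2^l<2^{n+1}$, the function $\Theta_n$ satisfies (4.2) with $J=2^n$, $K=C^J$ and parameters $X_n,Y_n,P_n,Q_n$. Let $\alpha_n,\beta_n$ be the corresponding numbers (4.3).

**Lemma 12.** *For every branch, the sequence $(2\alpha_n,2\beta_n)$ is balanced.*

*Proof.* Let $J=2^n$. We have $1\le X_n,Y_n\le4J^2$ and $\sqrt{X_n}-\sqrt{X_{n-1}}\ge\delta_n/(2\sqrt{X_n})$. We claim that
$$\frac J{\beta_n}\le4\big(\sqrt{X_n}-\sqrt{X_{n-1}}\big)+\frac1J.$$

- If $\Phi_n$ has type (i), the difference of square roots is at least $J/4$, and $\beta_n\ge1$.
- If it has type (ii), the difference is at least $J/(2P_n\sqrt{X_n})\ge J/(2\beta_n)$.
- If it has type (iii), then $\beta_n\ge J^2$.

Summing the claim gives
$$\sum_{l\le n}2^l/\beta_l\le4(\sqrt{X_n}-1)+2\le4\alpha_n.$$
The other inequality is symmetric. ∎

### 4.3. Proof of Theorem 1(a)

Taking the even or odd part in one variable increases none of the norms in question. So we may assume that $f\neq0$ has a parity $\varepsilon_i$ in each variable $x_i$. Using this parity to define the test functions in the $i$-th variable, consider the multilinear form
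$$\Lambda(\Theta^1,\dots,\Theta^d)=\int_{(0,\infty)^d}f(x)\prod_{i=1}^dg_{\Theta^i}(x_i)\,dx.$$

*The root.* If $f$ is replaced by $f(\lambda_1x_1,\dots,\lambda_dx_d)$, then $\Lambda(\Theta_{-1},\dots,\Theta_{-1})$ becomes
$$\frac1{(2\pi\mathrm i)^d}\int_{\operatorname{Re}s=(1,\dots,1)}\lambda^{-s}\,\mathcal Mf(s)\prod_i\mu_{\Theta_{-1}}(s_i)\,ds,$$
where $\mathcal M$ now denotes the $d$-dimensional Mellin transform. On the set of integration, $\mathcal Mf$ is continuous and not identically zero. Each $\mu_{\Theta_{-1}}$ is a nonzero entire function. By uniqueness for the Fourier transform, the integral is nonzero for some $\lambda\in(0,\infty)^d$.

The assertion to be proved is invariant under these dilations, because $(u,v)\mapsto(\lambda u,v/\lambda)$ preserves chains. So we may assume
$$c_1:=|\Lambda(\Theta_{-1},\dots,\Theta_{-1})|>0.$$

*Choice of branches.* Suppose $\Theta^1_{n-1},\dots,\Theta^d_{n-1}$ have been chosen. Multiply each of them by the $n$-th partition of unity in $p$ and in $1/p$. This splits $\Lambda$ into $(3n+2)^{2d}$ terms. Choose one of largest modulus. We obtain $d$ branches for which, with $J=2^n$,
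$$|\Lambda(\Theta^1_n,\dots,\Theta^d_n)|\ge c_1\prod_{l\le n}(3l+2)^{-2d}\ge c_1C^{-J}.\tag{4.8}$$
Let $\alpha_n,\beta_n\in(0,\infty)^d$ collect the numbers (4.3) of these branches.

*The estimate.* Let $\gamma=(k,q)$ with $|\gamma|\le J$. Apply the first identity of Lemma 10 in each variable in turn; all the integrals converge absolutely. By (4.8) and the Cauchy–Schwarz inequality,
$$\|x^k\partial^qf\|_2\ge c_1C^{-J}\alpha_n^k\beta_n^q.$$

For the supremum norm, take $R=e^{J^2}$ and replace each $g_{\Theta_n^i}$ by the corresponding function $g_{\Theta^i_n}-e_R$. By (4.1), this changes the integral in (4.8) by at most $C^Je^{-J^2}\|f\|_1$. For all large $n$, this is less than half the lower bound in (4.8). The second identity of Lemma 10 then gives
$$N_\gamma(f)\ge c_1C^{-J}\alpha_n^k\beta_n^q,$$
the factor $(\log R)^d=J^{2d}$ being absorbed into $C^J$.

By Lemmas 12 and 7, there is a $d$-chain with $z_j\le192(\alpha_n,\beta_n)$ for $j\le2^{n+1}$. Given $\gamma\ne0$, choose $n$ with $|\gamma|\le2^n<2|\gamma|$. This proves the assertion for all but finitely many $\gamma$. The remaining ones are covered by decreasing $c$, since $N_\gamma(f)>0$ for every nonzero Schwartz function. ∎

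Theorem 1, and with it Theorem 2, is now proved.

## 5. The explicit criteria

From now on, constants may depend on the weights.

### Proof of Theorem 3

By Theorem 2, Lemma 7 and (2.3), the space $S_m$ (respectively $\Sigma_m$) is nontrivial if and only if there is a $d$-chain with tame coordinate chains such that
$$\prod_{i=1}^d(u_{1,i}\cdots u_{k_i,i})(v_{1,i}\cdots v_{q_i,i})=O(h^{|\gamma|}m_\gamma)$$
for some (respectively every) $h>0$.

For the weight (1.1), this is equivalent to the existence of a single tame chain with
$$u_1\cdots u_k=O(h^ka_k),\qquad v_1\cdots v_k=O(h^kb_k)\tag{5.1}$$
for some (respectively every) $h$. In one direction, restrict to $\gamma$ with one nonzero entry. In the other, use the same chain in every coordinate, together with its monotonicity.

The sequences $h^{-k}u_1\cdots u_k$ and $h^{-k}v_1\cdots v_k$ are log-convex. So (5.1) forces $a$ and $b$ to have positive log-convex minorants, and it is unchanged when they are replaced by the greatest ones.

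Let $a,b$ be log-convex, so that $a_k\le a_0\lambda_k^k$ and $b_k\le b_0\nu_k^k$. By (2.3), condition (5.1) implies $u_k=O(\lambda_k)$ and $v_k=O(\nu_k)$, with $o$ in the "every $h$" case. The converse follows by taking products. Lemma 8 completes the proof. ∎

### Proof of Theorem 4

Each $\Omega_n$ is bounded and relatively closed in $(0,\infty)^2$. It is stable under decreasing either coordinate and under weighted geometric means. Changing $h$ dilates all the $\Omega_n$ by a common factor. By Theorem 2 and Lemmas 6 and 7, $S_m\neq\{0\}$ if and only if, for some $h$, there is a balanced sequence with $(\alpha_n,\beta_n)\in\Omega_n$ for all $n$.

We write $\Delta x_n=x_n-x_{n-1}$, with $x_{-1}=0$.

*Necessity.* Given such a sequence, put
$$U_n=\sum_{l\le n}2^l/\beta_l\le\alpha_n,\qquad V_n=\sum_{l\le n}2^l/\alpha_l\le\beta_n.$$
If $\sigma_{n-1}\le U_{n-1}$, then $(\sigma_{n-1}+2^n/\beta_n,\ \beta_n)\in\Omega_n$, so $\sigma_n\le U_n$. By induction $\sigma_n\le U_n$ for all $n$, and likewise $\tau_n\le V_n$. Moreover,
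$$\Delta(U_nV_n)\le U_n\Delta V_n+V_n\Delta U_n\le2^{n+1}.$$
Hence $\sigma_n\tau_n\le2^{n+2}$.

*Sufficiency.* Suppose $\sigma_n\tau_n\le K^22^n$ with $K\ge1$. Let $s_n$ be a backward sequence for the intervals
$$I_n=[2^{-n/2}\sigma_n/K,\ K2^{n/2}/\tau_n].$$
This time put $U_n=2^{n/2}s_n\ge\sigma_n/K$ and $V_n=2^{n/2}/s_n\ge\tau_n/K$.

By definition, $\Omega_n$ contains $p_n=(\sigma_n,2^n/\Delta\sigma_n)$ and $p_n'=(2^n/\Delta\tau_n,\tau_n)$. At the two endpoints $s$ of $I_n$, the point $2^{n/2}(s,1/s)/K$ is dominated by $p_n$ and $p'_n$, respectively. Taking geometric means shows that $(U_n,V_n)/K\in\Omega_n$.

We now choose $(\alpha_n,\beta_n)\in\Omega_n$ so that
$$2^n/\beta_n\le CK\Delta U_n,\qquad2^n/\alpha_n\le CK\Delta V_n.\tag{5.2}$$

- If $U_n\ge2^{1/4}U_{n-1}$ and $V_n\ge2^{1/4}V_{n-1}$, take $(U_n,V_n)/K$. This includes $n=0$.
- If $U_n<2^{1/4}U_{n-1}$, take $p_n$. Here $s_n<s_{n-1}$, so $s_{n-1}$ is the left endpoint of $I_{n-1}$. Thus $\sigma_{n-1}=KU_{n-1}$, which gives $\Delta\sigma_n\le K\Delta U_n$. Also $V_n>2^{3/4}V_{n-1}$ and $\sigma_n\ge U_{n-1}\ge U_n/2$. Hence $2^n/\sigma_n\le2V_n\le C\Delta V_n$.
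- If $V_n<2^{1/4}V_{n-1}$, take $p'_n$ and argue symmetrically.

By (5.2),
$$\sum_{l\le n}2^l/\beta_l\le CKU_n=CK2^n/V_n\le(CK)^2\alpha_n,$$
and symmetrically for the other sum. So $CK(\alpha_n,\beta_n)$ is balanced. It lies in the sets $\Omega_n$ belonging to the parameter $CKh$. ∎

### Proof of Theorem 5

*Necessity.* Let $\theta_{ij}\neq0$. By the Stone–von Neumann theorem, the pair $(Z_i,Z_j)$ is unitarily equivalent to a direct sum of copies of $(x,-\mathrm i\theta_{ij}\partial)$ on $L^2(\mathbb R)$. A nonzero component of $f$ obeys the same moment bounds for these two operators, and hence is a Schwartz function.

Apply the $L^2$ version of Theorem 1(a) with $\gamma=(k,0)$ and $\gamma=(0,k)$. It gives a chain with $u_k=O(\lambda^{(i)}_k)$ and $v_k=O(\lambda^{(j)}_k)$. Now use (2.1).

*Sufficiency.* For each unordered pair $\{i,j\}$ with $\theta_{ij}\ne0$, Lemma 8 gives a tame chain $(u^{ij},u^{ji})$ with $u_k^{ij}=O(\lambda_k^{(i)})$ and $u_k^{ji}=O(\lambda_k^{(j)})$. Put
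$$A_{i,n}=\sum_{j:\,\theta_{ij}\ne0}u^{ij}_{2^n}.$$
If there is no such $j$, put $A_{i,n}=2-2^{-n}$. The hypotheses of Proposition 9 hold.

The resulting vector satisfies $\|Z_i^kf\|\le C^kA_{i,n}^k$ for $2^n\le k<2^{n+1}$. By (2.3),
$$(u_k^{ij})^k\le C^ku_1^{ij}\cdots u_k^{ij}\le C^{k+1}a_k^{(i)},$$
which gives the required bound. If $\theta_{ij}=0$ for all $j$, use $A_{i,n}\le2$ and $a^{(i)}_k\ge a_0^{(i)}(\lambda_1^{(i)})^k$ instead. ∎

## 6. Two applications

In [S1], a special role is played by $S^{1/2}_{1/2}$, the space with weight $m_\gamma=|\gamma|^{|\gamma|/2}$. It is the smallest nontrivial Fourier-invariant space in the classical scale. Its minimality holds among all symmetric weights.

**Corollary 13.** *If $m_{k,q}=m_{q,k}$ for all $k,q$ and $S_m\ne\{0\}$, then $S_m\supset S^{1/2}_{1/2}$.*

*Proof.* For the chain of Theorem 2, Lemma 6 gives
$$C^{|\gamma|}m_\gamma^2\ge z[(k,q)]\,z[(q,k)]\ge(|\gamma|/4)^{|\gamma|}.\qquad∎$$

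The second application concerns weights given by a Newton polytope, which in general have no product structure.

**Corollary 14.** *Let $\Pi\subset[0,\infty)^{2d}$ be a nonempty compact convex polytope. Put $m_0=1$ and $m_\gamma=\max_{p\in\Pi}|\gamma|^{p\cdot\gamma}$. Then $S_m\neq\{0\}$ if and only if $\Pi$ contains a point $(r,s)$ such that, for every $i$,*
$$r_i+s_i\ge1\qquad\text{and}\qquad(r_i,s_i)\ne(0,1),(1,0).$$

*Proof.* If such a point exists, each pair $(k^{r_i},k^{s_i})$ satisfies (1.2). Apply Lemma 8 and Theorem 2.

Conversely, let $z$ be the $d$-chain of Theorem 2, and let $j\ge2$. Every coordinate of $\log z_j$ is $O(\log j)$. For a probability vector $\omega\in\mathbb R^{2d}$, round $j\omega$ to a multi-index of length $j$. This gives
$$\omega\cdot\log z_j\le C+(\log j)\max_{p\in\Pi}\omega\cdot p.$$
By the minimax theorem there is $p_j\in\Pi$ with $z_j\le Cj^{p_j}$ coordinatewise.

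Since $u_{j,i}v_{j,i}\ge j/4$, the point $p_j$ violates the inequalities $r_i+s_i\ge1$ by at most $C/\log j$. By compactness, the polytope
$$\Pi'=\Pi\cap\{r_i+s_i\ge1\text{ for all }i\}$$
is nonempty. Hoffman's bound [Hof] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Hence $\operatorname{dist}(p_j,\Pi')=O(1/\log j)$.

Suppose no point as in the statement exists. Then the convex set $\Pi'$ is covered by the finitely many affine subspaces $\{(r_i,s_i)=(0,1)\}$ and $\{(r_i,s_i)=(1,0)\}$. It therefore lies in one of them, say $\{(r_i,s_i)=(0,1)\}$. It follows that $u_{j,i}=O(1)$ and $v_{j,i}=O(j)$, which contradicts (2.1). ∎
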